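# A short proof of the MinCostCSP dichotomy for conservative majority polymorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozik and Živný proved a dichotomy for constant-factor approximation of minimum cost constraint satisfaction problems with a conservative majority polymorphism. We give a short, elementary proof of their theorem, with the same criterion. One greedy lemma serves both halves. It reduces hardness to a statement about relations on a single set, and it shows that the rounded LP instance is solvable. Our rounding uses a single shifted dyadic grid, which also makes the algorithm deterministic.

## 1. Introduction

### The theorem

Fix a finite relational structure $\mathbf A$ with domain $A$ of size $q$. An instance of $\mathrm{MinCostCSP}(\mathbf A)$ is an instance of $\mathrm{CSP}(\mathbf A)$ with a cost function $c_v:A\to\mathbb Q_{\ge0}\cup\{\infty\}$ for each variable $v$. The goal is to find a solution $s$ minimizing $\sum_v c_v(s(v))$.

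We assume throughout that $\mathbf A$ has a *conservative majority polymorphism*. This is an operation $m:A^3\to A$ that preserves the relations of $\mathbf A$ and satisfies
$$m(a,a,b)=m(a,b,a)=m(b,a,a)=a,\qquad m(a,b,c)\in\{a,b,c\}.$$

A *pp-definition* uses atoms, equality, conjunction and existential quantification. Let $\Gamma$ be the set of binary relations pp-definable from the relations of $\mathbf A$ and the subsets of $A$. Every member of $\Gamma$ is preserved by $m$.

A *binary instance* $J$ has finitely many variables $v$, nonempty domains $A_v\subseteq A$, and constraints $(u,R,v)$ with $R\in\Gamma$ and $R\subseteq A_u\times A_v$. Parallel constraints and the case $u=v$ are allowed. Each constraint comes with its reverse $(v,R^{-1},u)$.

A *walk* is a sequence $(v_0,R_1,v_1,\dots,R_n,v_n)$ in which every $(v_{i-1},R_i,v_i)$ is a constraint. A *realization* of the walk is a sequence of values $a_i\in A_{v_i}$ with $(a_{i-1},a_i)\in R_i$ for all $i$. Different visits to the same variable may receive different values.

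- $J$ is *arc-consistent* if, for every constraint $(u,R,v)$, the projections of $R$ are $A_u$ and $A_v$.
- $J$ is *cycle-consistent* if it is arc-consistent and, for every $v$ and $a\in A_v$, every closed walk at $v$ has a realization from $a$ to $a$.

*Lists* for $J$ are nonempty sets $K_v\subseteq A_v$. Restricting the domains and constraints to the lists gives an instance $J|K$. Call $(J,K)$ a **bad pair** if $J$ is cycle-consistent and $J|K$ is arc-consistent but has no solution. In the terminology of [11], this is an ac-leq-cycle pair whose smaller instance is unsolvable.

For $k\ge2$, the cyclic Unique Games deletion problem $\mathrm{cUG}(k)$ takes a digraph as input. It asks for a labelling $\ell$ of the vertices by $\mathbb Z/k\mathbb Z$ that minimizes the number of arcs $(u,v)$ with $\ell(v)\ne\ell(u)+1$.

> **Theorem.** Let $\mathbf A$ have a conservative majority polymorphism.
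>
> **(a)** If a bad pair exists, then for some $k\ge2$ there is a polynomial-time reduction from $\mathrm{cUG}(k)$ to $\mathrm{MinCostCSP}(\mathbf A)$ that preserves approximation ratios up to a constant factor.
>
> **(b)** If no bad pair exists, then $\mathrm{MinCostCSP}(\mathbf A)$ has a deterministic polynomial-time approximation algorithm with ratio $\rho=q!\,2^{q^2}$.

### Previous work

The Boolean case follows from Khanna, Sudan, Trevisan and Williamson [10]. DeHaan, Huang and Lee [7] gave a $q$-approximation when the dual discriminator is a polymorphism. They also showed that a near-unanimity polymorphism is necessary for constant-factor approximation unless P = NP, and that a conservative majority is not sufficient under the Unique Games Conjecture.

The theorem above, with a randomized algorithm in (b), is due to Kozik and Živný [11, Theorems 1.1 and 3.2]. Theirs is the only earlier proof I know. They show separately [11, Appendix D] that, under the Unique Games Conjecture, $\mathrm{cUG}(k)$ is NP-hard to approximate within any constant. That fact explains the significance of (a), but it is not part of the theorem and is not used here.

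### What is new

The proof replaces each of the three technical parts of [11].

| Task | Proof in [11] | Proof here |
|---|---|---|
| Solving the rounded instance | Level instances, augmented infinite universal covers, induction on pinned leaves, compactness | Assigning one variable at a time, using the Helly property (Lemma 2) |
| Hardness | A structure theorem for instances with many variables, using transferred equivalences, grids and a digraph of pairs, followed by three reductions | Lemma 2 again, a lemma about one set (Lemma 4), and one reduction |
| Bounding the cost | Independent thresholds at all scales, an adaptive level procedure, and a tail bound | One shifted grid and a count of intervals (Lemma 6) |

The deterministic algorithm is a by-product of the last change.

Several ideas are retained from [11]: the invariant on walks between assigned variables, the propagation of LP mass along walks, the ordering of variables by scale, pivotal values (their "threshold conflicts"), and the chaining of $k+1$ gadgets. The use of majority along walks and of ideals follows [5, 6]. Lemma 4 uses absorption and maximal-congruence arguments of a standard kind; compare [3, 4] and [11, Appendix A]. Shifted dyadic grids are familiar from geometric approximation [1].

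All of these steps are proved below. Apart from polynomial-time linear programming, we use only two classical facts.

- **(F1)** [2] If $S\subseteq A^V$ is preserved by a majority operation, then $S$ contains every tuple that agrees on each set of at most two coordinates with some member of $S$.
- **(F2)** [8, 9] The CSP of a finite structure with a majority polymorphism is decidable in polynomial time. This applies to $\mathbf A$ expanded by all subsets of $A$. For that structure a solution can also be found, by fixing variables one at a time.

### Notation

For binary relations $R$ and $S$, we write $RS$ for their composition, with $R$ applied first. We write $XR$ for the image of a set $X$, and $aR$ for $\{a\}R$. A relation $R$ is *subdirect on $X$* if both projections of $R\cap X^2$ equal $X$. An element $a$ is a *loop* of $R$ if $(a,a)\in R$.

Given lists $K$, a realization is *in $K$* if all its values lie in the corresponding lists. For a walk $p$, let $[p]$ be the set of pairs (first value, last value) of its realizations in $K$. Since $m$ is conservative, it preserves $[p]$.

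## 2. Assigning one variable at a time

Let $B\subseteq D\subseteq A$. Call $B$ an *ideal* of $D$ if $m(a,b,c)\in B$ whenever $a,b,c\in D$ and at least two of the three arguments lie in $B$.

**Lemma 1.**

1. If $R\subseteq D^2$ is subdirect on $D$ and preserved by $m$, then $aR$ is an ideal of $D$ for every $a\in D$.
2. (Helly property.) Nonempty ideals $B_1,\dots,B_n$ of $D$ that intersect pairwise have a common element.

*Proof.* (1) Let $b,c\in aR$ and $d\in D$. Choose $e$ with $(e,d)\in R$. Apply $m$ to $(a,b),(a,c),(e,d)$ in any order. The result lies in $R$ and has first coordinate $a$.

(2) Induct on $n$, the cases $n\le2$ being given. For $i=1,2,3$, choose $b_i\in\bigcap_{j\ne i}B_j$. Each $B_j$ contains at least two of $b_1,b_2,b_3$, so it contains $m(b_1,b_2,b_3)$. ∎

We now define a one-variable version of a bad pair. An **obstruction** consists of a cycle-consistent instance $J$, lists $K$, a variable $v$, a nonempty set $D\subseteq K_v$, and a finite set $P$ of closed walks at $v$ of positive length, such that:

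- $[p]$ is subdirect on $D$ for every $p\in P$;
- the relations $[p]$, for $p\in P$, have no common loop in $D$.

Call lists $K$ **extendable** if the variables can be linearly ordered so that the following holds.

> **(E)** For every variable $v$ and every $a\in K_v$, each walk that starts at $v$ and visits only $v$ and later variables has a realization in $K$ starting with $a$.

**Lemma 2.** Suppose that no obstruction exists. If $J$ is cycle-consistent and $K$ is extendable, then $J|K$ has a solution.

*Proof.* We assign values $s(v)\in K_v$ in the order given by (E), maintaining this invariant:

> Every walk of positive length whose ends are assigned and whose interior variables are unassigned has a realization in $K$ that agrees with $s$ at both ends.

The invariant is vacuous at the start. At the end, applied to walks of length one, it says that $s$ is a solution.

Let $U$ be the set of unassigned variables, and let $v$ be its first member. Let $P$ be the set of closed walks at $v$ of positive length that stay in $U$. For $p\in P$, applying (E) to $p$ and its reverse shows that $[p]$ is subdirect on $K_v$.

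Let $\mathcal F$ consist of $K_v$ and all sets $s(u)[r]$, where $r$ is a walk from an assigned variable $u$ to $v$ whose remaining variables all lie in $U$. This family has three properties.

*(i) Its members are nonempty and intersect pairwise.* Given two such walks $r$ and $r'$, possibly equal, apply the invariant to $r$ followed by the reverse of $r'$. The value at the junction belongs to both sets.

*(ii) Its members are ideals of $K_v$.* Take $a,b\in s(u)[r]$, with realizations of $r$ witnessing this, and take $c\in K_v$. By (E), the walk $r$ with its first step removed has a realization in $K$ ending with $c$. Arc consistency of $J$ extends this to a realization of $r$ starting with some value in $A_u$.

Apply $m$ coordinatewise to the three realizations, in any order. The result starts with $s(u)$ because $m$ is a majority operation. Its other values lie in their lists because $m$ is conservative. Hence its last value lies in $s(u)[r]$.

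*(iii) If $B\in\mathcal F$ and $p\in P$, then $B[p]\in\mathcal F$.* This follows by concatenating walks, together with $K_v[p]=K_v$.

By the Helly property, $D=\bigcap\mathcal F$ is nonempty. Let $a\in D$ and $p\in P$. For every $B\in\mathcal F$, property (iii) for the reverse of $p$ gives $a\in B[p]^{-1}$. Thus the ideal $a[p]$ meets every member of $\mathcal F$. By the Helly property again, it meets $D$. Since $P$ is closed under reversal, every $[p]$ is subdirect on $D$.

There are only finitely many distinct relations $[p]$, and no obstruction exists. So these relations have a common loop $a\in D$. Set $s(v)=a$.

The invariant holds for walks with exactly one end at $v$ because $a\in D$. It holds for walks with both ends at $v$ because $a$ is a common loop. For all other walks it held already. ∎

**Corollary 3.** A bad pair exists if and only if an obstruction exists.

*Proof.* If $J|K$ is arc-consistent, then (E) holds for every order. So by Lemma 2, if there is no obstruction, there is no bad pair.

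Conversely, take an obstruction. For each $p\in P$, make a copy of $p$ with a fresh variable at every interior position and with both ends at $v$. Use the domains and relations of $J$. The resulting instance is cycle-consistent, because its walks map to walks of $J$.

Give $v$ the list $D$. Give each interior position of $p$ the set of values it takes in those realizations of $p$ in $K$ that start and end in $D$. Since each $[p]$ is subdirect on $D$, the restriction to these lists is arc-consistent. It has no solution, since the value of $v$ would be a common loop in $D$. ∎

## 3. Hardness

A *directed cycle* is a relation $\{(z_i,z_{i+1}):i\in\mathbb Z/k\mathbb Z\}$, where $k\ge2$ and the $z_i$ are distinct.

**Lemma 4.** Let $\varnothing\ne D\subseteq A$. Let $\mathcal M$ be a set of binary relations on $D$ that are subdirect on $D$, are preserved by $m$, and have no common loop. Then some directed cycle is pp-definable from $\mathcal M$ and the subsets of $D$.

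*Proof.* Take a counterexample with $|D|$ minimum; necessarily $|D|\ge2$. Say *definable* for pp-definable from $\mathcal M$ and the subsets of $D$. We start with two observations.

- **(A)** There is no nonempty $X\subsetneq D$ on which every member of $\mathcal M$ is subdirect. Otherwise, by minimality, the restrictions to $X$ would define a directed cycle.
- **(B)** Every definable binary relation that contains a directed cycle has a loop. Otherwise, restrict it to the vertices of a shortest directed cycle. A shortest cycle has no chords, so this restriction is a definable directed cycle.

Let $\mathcal S$ be the set of definable binary relations that are subdirect on $D$. It contains $\mathcal M$ and equality, and it is closed under composition and inverse.

**Step 1. Some commutative operation $f$ on $D$ with $f(x,y)\in\{x,y\}$ preserves all definable relations.**

Let $G$ be the set of binary operations $g$ on $D$ that preserve $\mathcal M$ and satisfy $g(x,y)\in\{x,y\}$. They preserve all definable relations.

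Regard the entries of the table of $g$ as variables. Then membership in $G$ is a conjunction of unary atoms and atoms from $\mathcal M$. So for $a\ne b$, the relation
$$\{(g(a,b),g(b,a)):g\in G\}$$
is definable. The two projections show that it contains $(a,b)$ and $(b,a)$. By (B), some $g\in G$ commutes on $\{a,b\}$.

Choose $f\in G$ commuting on as many pairs as possible. If it failed to commute on $\{a,b\}$, then $g(f(x,y),f(y,x))$ would commute on $\{a,b\}$ and on every pair on which $f$ commutes. This operation belongs to $G$, a contradiction.

**Step 2. Call a nonempty $X\subseteq D$ *absorbing* if $f(X,D)\subseteq X$. The only absorbing set is $D$.**

If $X$ and $Y$ are absorbing, then $X\cap Y$ contains $f(X,Y)$, so it is nonempty and absorbing. Hence there is a least absorbing set $X$.

For $R\in\mathcal S$, the set $XR$ is absorbing, since
$$f(XR,D)=f(XR,DR)\subseteq f(X,D)R\subseteq XR.$$
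Therefore $X\subseteq XR$, and likewise $X\subseteq XR^{-1}$. So every $R\in\mathcal S$ is subdirect on $X$, and (A) gives $X=D$.

**Step 3. If $R\in\mathcal S$ and $RR^{-1}=D^2$, then $R=D^2$.**

The ideals $aR$ intersect pairwise. By Lemma 1, the set
$$X=\bigcap_{a\in D}aR=\{x:xR^{-1}=D\}$$
is nonempty. We show that it is absorbing.

Let $x\in X$ and $d\in D$. If $f(x,d)=x$, there is nothing to prove. Otherwise $f(d,x)=d$, and
$$f(dR^{-1},D)=f(dR^{-1},xR^{-1})\subseteq dR^{-1}.$$
Step 2 gives $dR^{-1}=D$, so $d\in X$. Thus $X$ is absorbing. Hence $X=D$, which means that $R=D^2$.

**Step 4. The reflexive members of $\mathcal S\setminus\{D^2\}$ have a largest element $\theta$, and it is an equivalence relation.**

Let $\theta$ be a maximal such relation. The relation $\theta\theta^{-1}$ contains $\theta$ and $\theta^{-1}$, and it differs from $D^2$ by Step 3. So it equals $\theta$, and $\theta$ is an equivalence relation.

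Suppose $\theta'$ is another maximal one. Then $\theta\theta'$ strictly contains $\theta$, so it equals $D^2$. Thus every $\theta$-class meets every $\theta'$-class.

Since $f$ preserves $\theta$, is commutative, and returns one of its arguments, there are distinct $\theta$-classes $X,X'$ with $f(X,X')\subseteq X$. Likewise there are distinct $\theta'$-classes $Y,Y'$ with $f(Y,Y')\subseteq Y$. Take $a\in X\cap Y'$ and $b\in X'\cap Y$. Then $f(a,b)$ lies in $X\cap Y$, which contains neither $a$ nor $b$. This is impossible.

**Step 5. Every $R\in\mathcal S\setminus\{D^2\}$ is contained in $\theta$.**

By Steps 3 and 4, every $T\in\mathcal S\setminus\{D^2\}$ satisfies $TT^{-1}\subseteq\theta$ and $T^{-1}T\subseteq\theta$. In particular, $RR^{-1}\subseteq\theta$.

Put $T=\theta R$. Then $TT^{-1}=\theta RR^{-1}\theta\subseteq\theta$, so $T\ne D^2$. Hence
$$R^{-1}\theta R=T^{-1}T\subseteq\theta.$$
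This says that $R$ maps each $\theta$-class into a single $\theta$-class. The induced map on classes is onto because $R$ is subdirect, so it is a permutation.

Suppose it moves some class, and restrict $R$ to the union of the moved classes. This restriction has no loop. Each element of the union has a successor in it, so the restriction contains a directed cycle. This contradicts (B), and Step 5 follows.

Each member of $\mathcal M$ is now either $D^2$ or contained in $\theta$. In both cases it is subdirect on every $\theta$-class. This contradicts (A). ∎

### Proof of Theorem (a)

By Corollary 3, there is an obstruction $(J,K,v,D,P)$. Apply Lemma 4 to the relations $[p]\cap D^2$, for $p\in P$. We obtain a pp-formula $\varphi(x,y)$ defining a directed cycle $Z$ on a set $C=\{z_0,\dots,z_{k-1}\}\subseteq D$. Eliminate equality atoms by identifying variables. This does not identify $x$ with $y$, since $(z_0,z_1)\in Z$.

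We build a gadget $H$. Give each variable of $\varphi$ the list obtained by intersecting $D$ with its unary atoms. Replace each binary atom by a copy of the corresponding walk, with the relations of $J$ and with fresh interior variables. These inherit their lists from $K$.

The lists serve only to define costs: a value costs $0$ if it is on the list, and $1$ otherwise. The gadget has two properties.

1. A pair of values for $(x,y)$ extends to a solution of cost $0$ exactly when it belongs to $Z$.
2. Every pair $(z,z)$ with $z\in C$ extends to a solution. To see this, give all variables of $\varphi$ the value $z$ and use cycle consistency of $J$ on each walk.

Join $k+1$ copies of $H$ in series to form $H^*$. Whenever variables are identified, their costs are added. The end pairs of zero-cost solutions of $H^*$ form the $(k+1)$-fold composition of $Z$, which is $Z$.

Every pair $(z_i,z_j)$ extends to some solution of $H^*$: advance along $Z$ in $(j-i)\bmod k$ copies, and stay in place in the others. Every solution of $H^*$ costs at most $N$, where $N$ is $k+1$ times the number of variables of $H$.

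Given a digraph, create a variable for each vertex, with cost $0$ on $C$ and $\infty$ elsewhere. Place a copy of $H^*$ on each arc, and read the value $z_i$ as the label $i$. A labelling that violates $r$ arcs extends to a solution of cost at most $Nr$. A solution of finite cost $c$ gives a labelling that violates at most $c$ arcs. So an $\alpha$-approximation for this instance gives an $\alpha N$-approximation for $\mathrm{cUG}(k)$. Arc weights, if present, are handled by scaling the gadget costs.

Finally, replace each relation of $\Gamma$ by its pp-definition over $\mathbf A$. Give the auxiliary variables cost $0$, enforce unary atoms by infinite costs, and enforce equalities by identifying variables. This gives an equivalent instance of $\mathrm{MinCostCSP}(\mathbf A)$. ∎

## 4. The algorithm

By Lemma 2, it is enough to find extendable lists of small total cost.

### The linear program

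Given an input, let $S$ be its set of finite-cost solutions. Using (F2), test whether $S$ is empty, and stop if it is. Otherwise use (F2) to compute, for all variables $u$ and $v$,
$$A_v=\{s(v):s\in S\},\qquad R_{uv}=\{(s(u),s(v)):s\in S\}.$$

The relations $R_{uv}$ belong to $\Gamma$ and form a binary instance $J$. By (F1), its solution set is $S$. It is cycle-consistent because every value in every domain occurs in a solution.

Solve the following linear program. Its unknowns are probability distributions $\lambda_v$ on $A_v$, and distributions $\lambda_{uv}$ on $R_{uv}$ with marginals $\lambda_u$ and $\lambda_v$. It minimizes
$$\sum_v\sum_{a\in A_v}c_v(a)\lambda_v(a).$$
Its optimum $\mathrm{LP}$ is at most the optimum $\mathrm{OPT}$ of the input. We call $\lambda_v(B)$ the *mass* of $B$. The marginal conditions give
$$\lambda_v(BR_{uv})\ge\lambda_u(B)\qquad\text{for all }B\subseteq A_u.\tag{1}$$

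### The lists

Fix a shift $t\in[0,1)$ and a variable $v$. For $\delta\in\{1,\frac12,\frac14,\dots\}$, call $a\in A_v$ **$\delta$-pivotal** if, for some $B\subseteq A_v\setminus\{a\}$, the interval
$$\bigl(\lambda_v(B),\ \lambda_v(B)+\lambda_v(a)\bigr]$$
contains a point of the grid $t+\delta\mathbb Z$. Pivotal values have positive mass.

For a value $b$ of positive mass, let $\delta_v(b)$ be the power of $\frac12$ with
$$\delta_v(b)\le\lambda_v(b)<2\delta_v(b).$$
Fix a value $h_v$ of maximum mass, independently of $t$.

> Let $K_v=K_v(t)$ be the smallest set that contains $h_v$ and, whenever it contains $b$, contains all $\delta_v(b)$-pivotal values.

**Lemma 5.** For every $t$, the lists $K(t)$ are extendable.

*Proof.* Put $\delta_v=\min_{b\in K_v}\delta_v(b)$. Every member of $K_v$ has mass at least $\delta_v$, and every $\delta_v$-pivotal value belongs to $K_v$. Order the variables by non-increasing $\delta_v$.

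Let $a\in K_v$, and consider a walk through $v=v_0,v_1,\dots,v_n$ that visits only $v$ and later variables. Let $\gamma$ be the point of $t+\delta_v\mathbb Z$ in $(0,\delta_v]$. The dyadic grids are nested, so $\gamma\in t+\delta_{v_i}\mathbb Z$ for all $i$. Define
$$B_0=\{a\},\qquad B_i=(B_{i-1}R_{v_{i-1}v_i})\cap K_{v_i}.$$

We claim that every $B_i$ has mass at least $\gamma$. This holds for $B_0$. If it holds for $B_{i-1}$, then by (1) it holds for $B_{i-1}R_{v_{i-1}v_i}$. Delete from this set the values outside $K_{v_i}$, one at a time. None of them is $\delta_{v_i}$-pivotal, so no deletion takes the mass from at least $\gamma$ to below $\gamma$. This proves the claim.

Thus $B_n$ is nonempty, and the walk has a realization in $K$ starting with $a$. ∎

**Lemma 6.** For every $v$ and $a\in A_v$, the set $\{t\in[0,1):a\in K_v(t)\}$ is a union of at most $\rho=q!\,2^{q^2}$ intervals, each of length at most $\lambda_v(a)$. These intervals can be computed in polynomial time.

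*Proof.* Drop the subscript $v$. We have $a\in K(t)$ exactly when there is a sequence $h=a_0,a_1,\dots,a_j=a$ of distinct values of positive mass such that
$$a_i\text{ is }\delta(a_{i-1})\text{-pivotal for }i=1,\dots,j.\tag{2}$$

Fix a sequence of distinct values of positive mass starting at $h$. We show by induction on $j$ that the shifts satisfying (2) form a union of at most $q(3\cdot2^{q-1})^j$ intervals of length at most $\lambda(a_j)$.

For $j=0$, divide $[0,1)$ into $q$ intervals of length $1/q\le\lambda(h)$.

For the inductive step, put $\delta=\delta(a_{j-1})$, and let $W$ be one of the intervals from the previous step. Its length is less than $2\delta$. There are at most $2^{q-1}$ choices of the set $B$ in the definition of pivotal. For each choice, the shifts for which $B$ makes $a_j$ pivotal form the periodic set
$$\bigl(\lambda(B),\ \lambda(B)+\lambda(a_j)\bigr]+\delta\mathbb Z.$$

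If $\lambda(a_j)<\delta$, at most three of these translates meet $W$. Otherwise they cover $W$, and $W$ splits into two intervals of length at most $\lambda(a_j)$. In both cases the intersection with $W$ is a union of at most three intervals of length at most $\lambda(a_j)$. This completes the induction.

There are at most $(q-1)!$ sequences from $h$ to $a$, and each has $j\le q-1$. The total number of intervals is therefore at most
$$q!\,(3\cdot2^{q-1})^{q-1}\le q!\,2^{q^2}.$$
The induction constructs their endpoints by rational arithmetic on numbers of polynomial bit length. ∎

### Proof of Theorem (b)

Let
$$F(t)=\sum_v\sum_{a\in K_v(t)}c_v(a)$$
be the total cost of all listed values. By Lemma 6,
$$\int_0^1F(t)\,dt\ \le\ \rho\sum_v\sum_{a\in A_v}c_v(a)\lambda_v(a)\ =\ \rho\cdot\mathrm{LP}\ \le\ \rho\cdot\mathrm{OPT}.$$

The endpoints of the intervals in Lemma 6 cut $[0,1)$ into polynomially many pieces, and $F$ is constant on the interior of each. By evaluating $F$ at their midpoints, we find a shift $t$ with $F(t)\le\rho\cdot\mathrm{OPT}$.

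There is no bad pair, so by Corollary 3 there is no obstruction. By Lemmas 5 and 2, the instance $J|K(t)$ has a solution. Hence the input has a solution within the lists $K(t)$, and (F2) finds one in polynomial time. Costs are nonnegative, so its cost is at most $F(t)\le\rho\cdot\mathrm{OPT}$. ∎

## References

1. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45 (1998).
2. K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.* 143 (1975).
3. L. Barto and M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Log. Methods Comput. Sci.* 8 (2012).
4. A. A. Bulatov. Combinatorial problems raised from 2-semilattices. *J. Algebra* 298 (2006).
5. H. Chen, V. Dalmau and B. Grußien. Arc consistency and friends. *J. Logic Comput.* 23 (2013). arXiv:1104.4993.
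6. V. Dalmau and A. Krokhin. Majority constraints have bounded pathwidth duality. *European J. Combin.* 29 (2008).
7. I. DeHaan, N. Huang and E. Lee. On the constant-factor approximability of minimum cost constraint satisfaction problems. *APPROX/RANDOM 2025*, LIPIcs 353, article 19. arXiv:2507.08693.
8. T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. *SIAM J. Comput.* 28 (1998).
9. P. Jeavons, D. Cohen and M. C. Cooper. Constraints, consistency and closure. *Artificial Intelligence* 101 (1998).
10. S. Khanna, M. Sudan, L. Trevisan and D. P. Williamson. The approximability of constraint satisfaction problems. *SIAM J. Comput.* 30 (2001).
11. M. Kozik and S. Živný. Constant-factor approximation of MinCostCSP with a conservative majority polymorphism. arXiv:2607.10667 (2026).
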